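# Linear Fractional Recurrences:

Claude

*Autonomous unpublished manuscript*

# Degree growth by counting zeros and poles

## §0. Introduction

Fix $\alpha,\beta\in\mathbf C^3$. Starting from two indeterminates $x_0=x$ and $x_1=y$, the recurrence

$$x_{k+2}=\frac{\alpha_0+\alpha_1x_k+\alpha_2x_{k+1}}{\beta_0+\beta_1x_k+\beta_2x_{k+1}}\tag{0.1}$$

produces a sequence of rational functions. The map $f(x,y)=(x_1,x_2)$ has iterates $f^k=(x_k,x_{k+1})$. We write $d_k$ for the degree of $f^k$ as a map of $\mathbf P^2$. Since $d_{k+l}\le d_kd_l$, the limit $\delta=\lim d_k^{1/k}$ exists. Bedford and Kim [BK2] studied $\delta$, and found the periodic recurrences, under the following hypotheses, which we keep throughout:

$$\alpha\notin\mathbf C\beta,\qquad(\alpha_1,\beta_1)\ne(0,0),\qquad(\alpha_2,\beta_2)\ne(0,0),\qquad(\beta_1,\beta_2)\ne(0,0).\tag{0.2}$$

Our purpose is to give a short, elementary proof of their two main theorems.

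Two kinds of special parameters occur. When $\beta_2=0$, put

$$b=\frac{\alpha_1\beta_0-\alpha_0\beta_1}{\alpha_2\beta_1},\qquad p=(-\beta_0/\beta_1,\ b),\qquad q=(b,\ \alpha_1/\beta_1).\tag{0.3}$$

Let $Y$ be $\mathbf P^2$ blown up at the two points where the coordinate axes meet the line at infinity. We will see that $p$ is the only point of indeterminacy of $f$ on $Y$. Let $V_n$ be the set of parameters for which $\beta_2=0$ and $f^nq=p$. The orbit is taken in $Y$, and it may pass through the blow-up fibers, as it does in [BK2, §6].

Next, let $W$ be the set of parameters for which $\beta_1\beta_2\neq0$ and both $\alpha_0+\alpha_1x+\alpha_2y$ and $\beta_0+\beta_1x+\beta_2y$ vanish at the point $(\alpha_2/\beta_2,\ \alpha_1/\beta_1)$.

We denote by $\phi$ and $\delta_\star$ the positive roots of $x^2-x-1$ and $x^3-x-1$.

**Theorem 1.** *If $(\alpha,\beta)\notin W\cup\bigcup_{n\ge0}V_n$, then $\delta_\star\le\delta\le\phi$. For generic parameters, meaning those outside a countable union of hypersurfaces, $\delta=\phi$. If $(\alpha,\beta)\in W$, then $d_k$ grows linearly.*

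**Theorem 2.** *If $(\alpha,\beta)\in V_n$, then $f$ induces an automorphism of a surface $X$ obtained from $\mathbf P^2$ by $n+3$ point blow-ups. Moreover:*

1. *For $n=0,1,2,3,4,5$, the map $f$ has exact period $6,5,8,12,18,30$, respectively.*
2. *For $n=6$, we have $d_k=\frac3{20}k^2+O(k)$.*
3. *For $n\ge7$, we have $\delta=\delta_n>1$, where $\delta_n$ is the largest root of*
$$\chi_n(x)=x^{n+1}(x^3-x-1)+x^3+x^2-1.$$
*The numbers $\delta_n$ increase strictly to $\delta_\star$.*

Theorem 2 is Theorem 2 of [BK2], with the constant $3/20$ added. Theorem 1 of [BK2] is stated without the exception $W$, and in that form it is false. For example, $x_{k+2}=x_{k+1}/(x_k+x_{k+1}-1)$ belongs to no $V_n$ and has $\delta=1$ (see §5). Our Theorem 1 proves the original assertion for every parameter for which it is true. The linear case already appears, as an orbit condition, in Cima and Zafar [CZ, Theorem 4(1)]. It does not affect the list of periodic maps.

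The proofs in [BK2] and [CZ] blow up until pullback on cohomology is compatible with iteration, and then compute that pullback. In [BK2] this requires the determinant formula for orbit lists from [BK1], its extension to infinitely near orbits, the comparison principle of [BK1], and a Jordan form when $n=6$. McMullen [M] interprets the pullback for $V_n$ as a Coxeter element.

We use none of these tools. Instead we write (0.1) as $\xi\zeta=\eta$ and count common zeros and poles along a line. One backward orbit then determines a generating function for the degrees, and both theorems are read off from it. Following the orbit backward removes the need to consider collisions between orbits. Convexity of a function of one variable replaces the comparison principle.

The idea of counting special values along a line is due to Halburd [H]; see also [RGWM]. We claim no novelty for extracting a characteristic polynomial from such a count. Takenawa [T] gives a general theory that combines these counts with degree-drop relations, and Alonso, Suris and Wei [ASW] also obtain degree recurrences without the Picard group. Our Lemma 2.1 is a form of the classical rule for transforming a curve by a quadratic map. Locating $\delta$ by a generating function is a familiar device, used for instance in [BDJ]. The construction of $X$ and the factorizations of $\chi_n$ in §4 are those of [BK2].

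In §1 we put $f$ in monomial form, and in §2 we derive the degree formula. Theorem 1 is proved in §3 and Theorem 2 in §4. In §5, which is not needed for the proofs, we check the exception $W$ directly.

## §1. Setting and Monomial Form

As a function of $x$, the term $x_2$ is a Möbius transformation with determinant $\alpha_1(\beta_0+\beta_2y)-\beta_1(\alpha_0+\alpha_2y)$. By (0.2) this is not identically zero. Thus $f$ is birational, and no $x_k$ is constant.

Let $u_k$ be the degree of $x_k$ as a rational function of $y$, so that $u_0=0$ and $u_1=1$. For $k\ge1$ we have $x_k=x_{k-1}(y,x_2)$, so the degree of $x_k$ in $x$ is $u_{k-1}$. Putting $x_k$ and $x_{k+1}$ over a common denominator gives

$$u_k\le d_k\le u_{k-1}+2u_k+u_{k+1}.\tag{1.1}$$

We compute $u_k$ on a *general* vertical line $x=c$, which means that countably many values of $c$ are excluded. On such a line each $x_k$ is a rational function of degree $u_k$ on $\mathbf P^1$, and (0.1) holds. Set

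$$\Delta=\alpha_1\beta_2-\alpha_2\beta_1.$$

By (0.2), $\beta_2=0$ implies $\Delta\ne0$.

**Lemma 1.1.** *If $\beta_2\ne0$, then $x_k$ and $x_{k+1}$ have no common pole on a general vertical line. If $\Delta=0$, then $u_{k+2}=u_{k+1}+u_k$.*

*Proof.* The constant $x_0=c$ has no pole. If $x_k$ is finite at a pole of $x_{k+1}$, then $x_{k+2}$ has the finite value $\alpha_2/\beta_2$ there. The first statement follows by induction.

If $\Delta=0$, then $\beta_2\neq0$ and $(\alpha_1,\alpha_2)=\lambda(\beta_1,\beta_2)$ for some $\lambda$. By (0.2) we have $\beta_1\ne0$ and
$$x_{k+2}=\lambda+\frac{\mu}{\beta_0+\beta_1x_k+\beta_2x_{k+1}},\qquad\mu\ne0.$$
By the first statement, the denominator has $u_k+u_{k+1}$ poles, counted with multiplicity. ∎

For the rest of this section let $\Delta\ne0$. The numerator and denominator of $x_2$ have a unique common zero $p=(a,b)\in\mathbf C^2$. Let $T$ be the Möbius transformation $T(\zeta)=(\alpha_1+\alpha_2\zeta)/(\beta_1+\beta_2\zeta)$. The equation $f(x,y)=(y,z)$ becomes

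$$\xi\zeta=\eta,\qquad\text{where}\quad\xi=x-a,\quad\eta=y-b,\quad\zeta=T^{-1}(z).\tag{1.2}$$

We regard $f$ as a map of $Q=\mathbf P^1\times\mathbf P^1$, with coordinates $(\xi,\eta)$ in the source and $(\eta,\zeta)$ in the target. The points with coordinates $(0,0)$ and $(\infty,\infty)$ are

$$\begin{aligned}p&=(a,b),&p'&=(\infty,\infty)&&\text{in the source,}\\ q&=(b,\alpha_1/\beta_1),&q'&=(\infty,\alpha_2/\beta_2)&&\text{in the target.}\end{aligned}$$

For $\beta_2=0$ this agrees with (0.3).

The closure of the surface $\xi\zeta=\eta$ in $(\mathbf P^1)^3$ is the graph of $\eta/\xi$, which is the blow-up of $Q$ at $p$ and $p'$. It is also the graph of $\eta/\zeta$, which is the blow-up of $Q$ at $q$ and $q'$. Thus the indeterminacy sets of $f$ and $f^{-1}$ on $Q$ are $\{p,p'\}$ and $\{q,q'\}$, and $f$ lifts to an isomorphism between these two blow-ups.

We now choose a surface $S$ on which to follow orbits.

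If $\beta_2\ne0$, we take $S=Q$. Here $T^{-1}(\infty)$ is finite, so the formula $\xi=\eta/\zeta$ shows that $f^{-1}$ is holomorphic at $p'$ and fixes it.

If $\beta_2=0$, then $q'=p'$, and we take $S$ to be the blow-up of $Q$ at this point. By the classical identification extending the identity of $\mathbf C^2$, this surface is $Y$. So $f$ lifts to an isomorphism

$$\mathrm{Bl}_pY\longrightarrow\mathrm{Bl}_qY.\tag{1.3}$$

In particular, on $Y$ the map $f$ is indeterminate only at $p$, and $f^{-1}$ only at $q$.

In either case, set $p_0=p$, and set $p_{j+1}=f^{-1}p_j\in S$ as long as $f^{-1}$ is holomorphic at $p_j$. We call this sequence *the orbit*. Either it continues forever, or it *ends* at $p_n=q$, or $\beta_2\ne0$ and it ends at $p_n=q'$.

**Lemma 1.2.** *If the orbit ends at $p_n$, then $p_0,\dots,p_n$ are distinct, and for $j<n$ the map $f$ takes a neighborhood of $p_{j+1}$ biholomorphically to a neighborhood of $p_j$. When $\beta_2=0$, the orbit ends at $p_n$ if and only if $(\alpha,\beta)\in V_n$.*

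*Proof.* An orbit with a repeated point continues forever. When $\beta_2\ne0$, so does an orbit containing the fixed point $p'$. Hence the $p_j$ are distinct, and $f$ is holomorphic at $p_1,\dots,p_n$. Thus $f$ near $p_{j+1}$ and $f^{-1}$ near $p_j$ are holomorphic and inverse to each other.

When $\beta_2=0$, this gives $f^nq=p$. Conversely, if $f^nq=p$, then the forward orbit of $q$ ends at $p$. The same argument, with $f$ and $f^{-1}$ exchanged, gives $p_n=q$. ∎

## §2. Zeros, Poles and Degree Growth

For nonzero rational functions $\xi,\eta$ on $\mathbf P^1$, let $N(\xi,\eta)$ be the number of their common zeros, each counted with the smaller of its two orders.

**Lemma 2.1.** *If $\xi\zeta=\eta$, then*

$$\deg\zeta=\deg\xi+\deg\eta-N(\xi,\eta)-N(1/\xi,1/\eta),$$
$$\deg\eta=N(\xi,\eta)+N(\eta,\zeta)=N(1/\xi,1/\eta)+N(1/\eta,1/\zeta).$$

*Proof.* Write $\xi=F/G$ and $\eta=H/K$ as quotients of coprime binary forms. Then $\zeta=GH/FK$, and the factor that cancels is $\gcd(F,H)\gcd(G,K)$. This gives the first line.

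At a zero of $\eta$ of order $e$, the orders of $\xi$ and $\zeta$ are $i$ and $e-i$ for some $i\in\mathbf Z$. The contributions to $N(\xi,\eta)$ and $N(\eta,\zeta)$ are $(0,e)$ if $i<0$, $(i,e-i)$ if $0\le i\le e$, and $(e,0)$ if $i>e$. They always add up to $e$. Summing over the zeros of $\eta$ gives the first expression for $\deg\eta$, and taking reciprocals gives the second. ∎

**Theorem 2.2.** *The series $U(t)=\sum_{k\ge0}u_{k+1}t^k$ is equal to $1/R(t)$, where*

$$R=1-t-t^2+A+B,\tag{2.1}$$

$$A=\begin{cases}\dfrac{t^{n+2}}{1+t^{n+1}}&\text{if the orbit ends at }p_n=q,\\[2mm] t^{n+2}&\text{if the orbit ends at }p_n=q',\\ 0&\text{if it does not end, or if }\Delta=0,\end{cases}\qquad B=\begin{cases}\dfrac{t^2}{1+t}&\text{if }\beta_2=0,\\[2mm]0&\text{if }\beta_2\ne0.\end{cases}$$

*The smallest positive zero of $R$ is $1/\delta$.*

*Proof.* For $\Delta=0$ the formula is Lemma 1.1, so let $\Delta\ne0$. Choose a general vertical line which misses $q$ and all the $p_j$, and on which no $x_k$ is identically $a$ or $b$. Restricting $(x_k,x_{k+1})$ to this line gives a holomorphic curve $\gamma_k:\mathbf P^1\to Q$, which lifts to $S$. The identities $\gamma_{k+1}=f\circ\gamma_k$ and $\gamma_k=f^{-1}\circ\gamma_{k+1}$ hold off a finite set. By continuity they hold wherever their right sides are defined.

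For a point $r$ of $Q$ or $S$, let $m_k(r)$ be the number of solutions of $\gamma_k(s)=r$. Each solution is counted with the smaller of the orders of vanishing, along $\gamma_k$, of two local coordinates centered at $r$. This does not depend on the choice of coordinates. We apply Lemma 2.1 to $\xi=x_k-a$, $\eta=x_{k+1}-b$ and $\zeta=T^{-1}(x_{k+2})$, and find

$$\begin{gathered}u_{k+2}=u_{k+1}+u_k-m_k(p)-m_k(p'),\\ m_{k+1}(q)=u_{k+1}-m_k(p),\qquad m_{k+1}(q')=u_{k+1}-m_k(p').\end{gathered}\tag{2.2}$$

Put $M_r=\sum_{k\geq0} m_k(r)t^k$. Since $u_0=m_0(q)=m_0(q')=0$ and $u_1=1$, these relations become

$$(1-t-t^2)U+tM_p+tM_{p'}=1,\qquad M_q=t(U-M_p),\qquad M_{q'}=t(U-M_{p'}).\tag{2.3}$$

It remains to show that $tM_{p'}=BU$ and $tM_p=AU$.

If $\beta_2\ne0$, then $M_{p'}=0$ by Lemma 1.1. If $\beta_2=0$, then $q'=p'$, and the last equation of (2.3) gives $M_{p'}=tU/(1+t)$. So $tM_{p'}=BU$.

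If the orbit does not end, then $\gamma_k(s)=p$ would imply $\gamma_0(s)=p_k$, which we have excluded. So $M_p=0$. If the orbit ends at $p_n$, then Lemma 1.2 gives $m_{k+1}(p_j)=m_k(p_{j+1})$ for $j<n$. Since $m_0(p_j)=0$, we obtain

$$M_p=t^nM_{p_n}.\tag{2.4}$$

For $p_n=q$ this reads $M_p=t^{n+1}(U-M_p)$. For $p_n=q'$ we have $\beta_2\ne0$, and it reads $M_p=t^{n+1}U$. So $tM_p=AU$ in every case, and $U=1/R$.

By (1.1), the radius of convergence of $U$ is $1/\delta$. Being rational, $U$ has a pole on the circle $|t|=1/\delta$ and none inside it. Its coefficients are nonnegative, so $|U(t)|\le U(|t|)$ inside the circle. Therefore $1/\delta$ is itself a pole. ∎

## §3. Bounds on the Degree Growth

*Proof of Theorem 1.* Suppose that $(\alpha,\beta)$ lies in no $V_n$. By Lemma 1.2, at most one of $A$ and $B$ is nonzero. Let $0<t<1$. We have $R\ge1-t-t^2$, so $R$ has no zero in $(0,1/\phi)$, and $\delta\le\phi$.

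Unless the orbit ends at $q'$, we have $A+B\le t^2/(1+t)$, and therefore
$$R\le\frac{1-t^2-t^3}{1+t}.$$
If the orbit ends at $p_n=q'$ with $n\ge2$, then
$$R\le1-t-t^2+t^4=(1-t)(1-t^2-t^3).$$
In both cases $R(1/\delta_\star)\le0<R(0)$, so $\delta\ge\delta_\star$.

Since $p_0\in\mathbf C^2$ cannot be $q'$, the only remaining case is $\Delta\beta_2\neq0$ and $p_1=q'$. We claim that this case is exactly $W$. By (1.2),
$$f(q')=(T(\infty),T(0))=(\alpha_2/\beta_2,\ \alpha_1/\beta_1),$$
so $p_1=q'$ implies $(\alpha,\beta)\in W$. Conversely, on $W$ the numerator and denominator of $x_2$ have a common zero and are not proportional. Hence $\Delta\ne0$ and $p=f(q')$. Since $a=T(\infty)\ne T(0)=b$, we have $p\ne q$. So $f^{-1}$ is holomorphic at $p$, and $p_1=q'$, as claimed.

On $W$, then, $R=1-t-t^2+t^3=(1-t)(1-t^2)$. Thus $u_k=\lceil k/2\rceil$, and (1.1) gives $k/2\le d_k\le2k+1$.

Finally we treat generic parameters. Clear denominators in (0.1) without cancelling anything. This writes $x_k$ as a quotient of two polynomials in $\alpha,\beta,x,y$ whose degrees in $y$ are at most the Fibonacci number $F_k$, where $F_0=0$ and $F_1=1$. For $k\ge1$, let $\rho_k(\alpha,\beta,x)$ be their resultant as polynomials in $y$ of formal degree $F_k$. Then $u_k=F_k$ if and only if $\rho_k(\alpha,\beta,\cdot)\not\equiv0$. By Lemma 1.1 this holds for the recurrence $x_{k+2}=1/(x_k+x_{k+1})$, so no $\rho_k$ is the zero polynomial. Outside countably many hypersurfaces we therefore have $u_k=F_k$ for all $k$, and $\delta=\phi$. ∎

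## §4. Automorphisms and Periodic Mappings

In this section $(\alpha,\beta)\in V_n$. The four propositions below make up Theorem 2. By Lemma 1.2 and Theorem 2.2,

$$R=1-t-t^2+\frac{t^2}{1+t}+\frac{t^{n+2}}{1+t^{n+1}},\qquad U=\frac{(1+t)(1+t^{n+1})}{P_n(t)},\tag{4.1}$$

where
$$P_n(t)=1-t^2-t^3+t^{n+1}+t^{n+2}-t^{n+4}=t^{n+4}\chi_n(1/t).$$

**Proposition 4.1.** *The map $f$ induces an automorphism of the blow-up $X$ of $Y$ at $p_0,\dots,p_n$.*

*Proof.* By Lemma 1.2, the isomorphism (1.3) from $\mathrm{Bl}_{p_0}Y$ to $\mathrm{Bl}_{p_n}Y$ takes $p_1,\dots,p_n$ to $p_0,\dots,p_{n-1}$. Blowing up these points in the source and in the target gives $X$ on both sides. ∎

**Proposition 4.2.** *For $n=0,\dots,5$, the exact period of $f$ is $\kappa=6,5,8,12,18,30$, respectively.*

*Proof.* If $n=0$, then $p=q$, so $a=b$ and $T(\zeta)=a+\sigma\zeta$ with $\sigma=\alpha_2/\beta_1$. By (1.2), the functions $w_k=(x_k-a)/\sigma$ satisfy $w_{k+2}=w_{k+1}/w_k$. They run through the cycle
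$$w_0,\quad w_1,\quad w_1/w_0,\quad 1/w_0,\quad 1/w_1,\quad w_0/w_1.$$

Now let $1\le n\le5$. We have

$$\begin{aligned}P_1&=(1-t)(1+t+t^2+t^3+t^4),\\ P_2&=(1-t^2)(1+t^4),\\ P_3&=(1-t^3)(1-t^2+t^4),\\ P_4&=(1-t^2)(1-t^3+t^6),\\ P_5&=(1-t)(1+t-t^3-t^4-t^5+t^7+t^8).\end{aligned}$$

In each line the last factor is the $\kappa$-th cyclotomic polynomial, and $P_n$ divides $1-t^\kappa$. By (4.1), the rational function $\sum u_kt^k=tU$ vanishes at infinity. It is therefore a polynomial of degree less than $\kappa$ divided by $1-t^\kappa$, and so $u_\kappa=u_0=0$.

This means that $x_\kappa=g(x)$ depends on $x$ alone. Composing with $f$ gives $x_{\kappa+1}=g(y)$. Since $f^\kappa=(g(x),g(y))$ is birational, $g$ is a Möbius transformation. So $f^\kappa$ is an automorphism of $Q$ commuting with $f$, and it preserves the indeterminacy sets $\{p,p'\}$ and $\{q,p'\}$. As $p\ne q$, it fixes each of $p'$, $p$ and $q$. Then $g$ fixes $\infty$ and at least two finite values, so $f^\kappa$ is the identity.

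Conversely, if $f^m$ is the identity, then $u_{k+m}=u_k$, so every pole of $U$ is an $m$-th root of unity. The zeros of $(1+t)(1+t^{n+1})$ are roots of unity of order at most $2n+2<\kappa$. Thus the primitive $\kappa$-th roots of unity are poles of $U$, and $\kappa$ divides $m$. ∎

**Proposition 4.3.** *With $G=(1+t+t^2)/(1+t)$, we have*

$$\sum_{k\ge0}d_kt^k=\frac t{1+t}+G^2U.\tag{4.2}$$

*In particular, $d_k=\frac3{20}k^2+O(k)$ when $n=6$.*

*Proof.* We repeat the count of §2 on a line $L\subset\mathbf P^2$ that is neither vertical nor horizontal. Choose $L$ to miss the images of the $p_j$ in $\mathbf P^2$ and the points of indeterminacy of all the $f^k$, and so that no $x_k$ is identically $a$, $b$ or $\infty$ on it. Let $\tilde u_k$ be the degree of $x_k$ on $L$, and let $\tilde U=\sum\tilde u_{k+1}t^k$.

Relations (2.2) and (2.4) hold as before. The only change is in the initial values, which are now $\tilde u_0=\tilde u_1=m_0(p')=1$. So

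$$(1-t-t^2)\tilde U+tM_p+tM_{p'}=1+t,\qquad tM_p=A\tilde U,\qquad M_{p'}=\frac{1+t\tilde U}{1+t},$$

which gives $\tilde U=GU$.

The degree $d_k$ is the number of times $f^k|_L$ meets the line at infinity. At each point of $L$ the multiplicity is the larger of the pole orders of $x_k$ and $x_{k+1}$. Hence $d_k=\tilde u_k+\tilde u_{k+1}-m_k(p')$, and
$$\sum d_kt^k=(1+t\tilde U)+\tilde U-M_{p'}=\frac t{1+t}+G\tilde U.$$
This is (4.2).

Since $P_6=(1-t^2)(1-t^3)(1-t^5)$, for $n=6$ we get

$$\sum d_kt^k=\frac t{1+t}+\frac{(1+t+t^2)(1+t^7)}{(1-t^2)^2(1-t^5)}.$$

At $t=1$ the leading term is $\frac3{10}(1-t)^{-3}$. The other poles are simple and lie on the unit circle. The estimate follows by partial fractions. ∎

**Proposition 4.4.** *For $n\ge7$, the polynomial $\chi_n$ has exactly one root $\delta_n$ in $(1,\infty)$, and $\delta=\delta_n$. These roots increase strictly to $\delta_\star$.*

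*Proof.* Put $t=e^{-\theta}$. Since $2t^j/(1+t^j)=1-\tanh(j\theta/2)$, formula (4.1) becomes

$$\frac{2R(t)}t=h_n(\theta):=4\sinh\theta-\tanh\frac\theta2-\tanh\frac{(n+1)\theta}2 .$$

The function $h_n$ is strictly convex on $[0,\infty)$ and tends to $+\infty$. It satisfies $h_n(0)=0$ and $h_n'(0)=(6-n)/2$. So for $n\ge7$ it has exactly one positive zero $\theta_n$, and it is negative precisely on $(0,\theta_n)$. Thus $\delta_n=e^{\theta_n}$ is the only root of $\chi_n$ in $(1,\infty)$, and $\delta=\delta_n$ by Theorem 2.2.

For fixed $\theta>0$, the values $h_n(\theta)$ decrease strictly with $n$ to
$$4\sinh\theta-\tanh\frac\theta2-1=\frac{2(1-t^2-t^3)}{t(1+t)}.$$
This limit is negative precisely when $\theta<\log\delta_\star$. Hence $\theta_n$ increases strictly to $\log\delta_\star$. ∎

## §5. The Exceptional Parameters

Since $W$ contradicts the original form of Theorem 1, we check that $\delta=1$ there without using §2.

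On $W$ the numbers $\alpha_1/\beta_1$ and $\alpha_2/\beta_2$ are distinct. One affine change of variable, applied to every $x_k$, moves them to $0$ and $1$. Then $p=(1,0)$, $T(0)=0$ and $T(\infty)=1$, so

$$f(x,y)=\Big(y,\ \frac{\lambda y}{x+\lambda y-1}\Big),\qquad\lambda\ne0.\tag{5.1}$$

Every such map satisfies (0.2) and has $\beta_2\ne0$. Substitution shows that $w=(1-x)(1-y)/y$ satisfies $w\circ f=-w/\lambda$. Therefore

$$x_{k+1}=\frac{1-x_k}{1-x_k+(-\lambda)^{-k}w}.$$

So $x_k$ is the image of $x$ under a Möbius transformation whose coefficients are polynomials of degree at most $k$ in $w$. It follows that $d_k=O(k)$. For $\lambda=-1$ the function $w$ is invariant. Up to scaling, this is one of the equations that Palladino [P] reduces to Riccati form.

In the notation of [BK2], $W$ is the case $|\mathcal O_1|=3$. The proof of Theorem 4.1 there excludes it by taking $q$ to be the point $\Sigma_B\cap\Sigma_\beta$. In fact $q=\Sigma_B\cap\Sigma_C$. For (5.1) these two intersection points are $(1,0)$ and $(0,0)$, respectively.
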